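\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb R}
\newcommand{\hh}{\mathbb H^2}
\newcommand{\hr}{\mathbb H^2\times\mathbb R}
\newcommand{\hs}{\mathbb H^2\times\mathbb S^1}
\newcommand{\tor}{\mathbb T}

\title{A SHORT SOLUTION OF THE ALEXANDROV PROBLEM IN A PARABOLIC QUOTIENT OF $\hr$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Menezes' classification of the compact constant mean curvature surfaces embedded in the quotient of $\hr$ by a parabolic translation and a vertical translation. The Laplacian of one function gives the bound $H\geq 1/2$, settles the case of equality, and shows that for $H>1/2$ the mean convex side lies between two horocylinders. One reflection argument then produces the axis of revolution.
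\end{abstract}

\section{Introduction}

Alexandrov \cite{Alexandrov} introduced his reflection method to show that a compact constant mean curvature hypersurface embedded in Euclidean space is a round sphere. With vertical planes as mirrors, the method was applied to compact surfaces of $\hr$ by Hsiang and Hsiang \cite{HH}, and to compact surfaces of $\hs$ by Mazet, Rodr\'iguez and Rosenberg \cite{MRR}. The latter authors also studied the quotient of $\hs$ by a hyperbolic translation.

Menezes \cite{Menezes} solved the Alexandrov problem in the quotient $\mathcal M$ of $\hs$ by a parabolic translation (Theorem \ref{main} below). Her proof, the only earlier one we know, lifts the surface to $\hs$ and distinguishes two cases, according to whether some horizontal geodesic ending at the parabolic fixed point meets the lift twice. If one does, a first reflection procedure shows that the lift is compact, and a second one, in all horizontal directions, shows that it is rotational. If none does, a further comparison argument shows that the surface is a flat torus.

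We keep the covering space, the separation argument (which comes from \cite{MRR}) and the first family of mirrors of \cite{Menezes}, and we remove both the distinction of cases and the second reflection procedure. Two observations allow this.

First, the formula that proves $H\geq 1/2$ also shows, before any reflection is made, that for $H>1/2$ the whole mean convex side lies between two horocylinders. The reflection procedure therefore stops along \emph{every} geodesic ending at the parabolic fixed point, whether or not that geodesic meets the surface. Second, the symmetries obtained in this way already generate all the rotations about an axis. Thus we never need an Alexandrov theorem for compact surfaces of $\hr$ or $\hs$.

The individual tools are known. Our function is the exponential of a Busemann function, whose Laplacian was used by Bessa, de Lira, Pigola and Setti \cite{BLPS} to estimate the mean curvature of submanifolds in a horocylinder. Reflection towards a single point at infinity was used in hyperbolic space by do Carmo and Lawson \cite{dCL}. Finding one inversion for each boundary point of a half-space is the scheme of the method of moving spheres of Li and Zhu \cite{LZ}. We define the critical mirror by an extremal problem, in the spirit of the Alexandrov function of Korevaar, Kusner and Solomon \cite{KKS}. Locating the axis at a circumcenter is a classical device; see \cite[Proposition 4.5]{AB} for a recent use.

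Section \ref{prelim} fixes the notation and states the standard facts we use. Section \ref{proof} contains the theorem and its proof, with the reflection argument written out in full.

\section{Preliminaries}
\label{prelim}

Surfaces are smooth, connected and without boundary. We write $\vec H$ for the mean curvature vector and $H=|\vec H|$.

We use the half-plane model $\hh=\{z=x+iy:\ y>0\}$, so that the metric of $\hr$ is
$$
\frac{dx^2+dy^2}{y^2}+dt^2 .
$$
The vector field $E=y\partial_y$ has unit length. The function $f=1/y$ has gradient $-fE$ and Hessian $f\,(dx^2+dy^2)/y^2$. Hence, on any immersed surface with local unit normal $N$,
\begin{equation}
\label{laplacian}
\Delta f=f\left(1+\langle N,\partial_t\rangle^2-2\langle \vec H,E\rangle\right).
\end{equation}

We will use the following three facts.

\medskip
\noindent\textbf{The tangency principle.}
\emph{Let $W_1,W_2\subset\hs$ be closed regions bounded by properly embedded surfaces $S_1,S_2$ that have the same constant mean curvature with respect to their inner normals. Suppose these normals agree at a point $q\in S_1\cap S_2$. Suppose also that $W_1\cap U\subset W_2$, where $U$ is either a neighborhood of $q$, or a half-neighborhood cut off by a smooth surface orthogonal to $S_1$ at $q$. Then $S_1=S_2$.}

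Indeed, the surfaces share an open piece by the strong maximum principle or by Hopf's boundary lemma \cite[Section 3.2]{GT}, and they are connected, closed and real analytic.

\medskip
\noindent\textbf{The circumcenter} \cite[Proposition II.2.7]{BH}\textbf{.}
\emph{Among the closed disks containing a nonempty compact set $K\subset\hh$, exactly one has least radius.} Its center is therefore fixed by every isometry that preserves $K$.

\medskip
\noindent\textbf{Surfaces of revolution} \cite{HH,PR}\textbf{.}
\emph{A complete embedded surface in $\hr$ with constant mean curvature $H>1/2$, invariant under the rotations about a vertical geodesic, is a rotational sphere or a vertical unduloid.} Here and below, the vertical cylinder over a circle counts as an unduloid. This fact is the integration of the ordinary differential equation that defines these surfaces; see also \cite[Section 3]{Mazet}.

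\section{Compact constant mean curvature surfaces in the quotient}
\label{proof}

After an isometry, a parabolic translation has the form $\psi(z,t)=(z+\ell,t)$ with $\ell>0$. For $h>0$, let $T(h)$ be the translation $(z,t)\mapsto(z,t+h)$, and set
$$
\mathcal M=(\hr)/[\psi,T(h)],\qquad \mathbb S^1=\rr/h\mathbb Z .
$$
Thus $\hs$ covers $\mathcal M$. The function $y$ and the fields $E,\partial_t$ descend to $\mathcal M$, so \eqref{laplacian} holds there too. The level sets $\tor(s)=\{y=e^s\}\subset\mathcal M$ are flat tori with mean curvature $1/2$.

\begin{theorem}[Menezes]
\label{main}
A compact surface $\Sigma$ immersed in $\mathcal M$ with constant mean curvature $H$ satisfies $H\geq\frac12$. In addition:
\begin{enumerate}
\item when $H=\frac12$, it is one of the tori $\tor(s)$;
\item when $H>\frac12$ and $\Sigma$ is embedded, it is the quotient of a rotational sphere or of a vertical unduloid (possibly a vertical cylinder over a circle).
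\end{enumerate}
\end{theorem}

\begin{proof}
If $H\leq 1/2$, then $\Delta f\geq0$ by \eqref{laplacian}, so $f$ is constant on the compact surface $\Sigma$. Hence the image of $\Sigma$ is a torus $\tor(s)$, and $H=1/2$. This proves the inequality and item 1.

Assume now that $H>1/2$ and that $\Sigma$ is embedded. Let $S$ be a component of its preimage in $\hs$, and let $N=\vec H/H$. The surface $S$ is properly embedded and covers $\Sigma$, so $y$ attains on $S$ a minimum $y_0>0$ and a maximum $y_1$.

\medskip
\noindent\emph{The mean convex side.}
Every loop in $\hs$ is freely homotopic to a loop in $\{y<y_0\}$, so its intersection number with $S$ is even. Therefore $S$ separates $\hs$ into two components. Let $W$ be the closure of the one into which $N$ points.

At a critical point of $f|_S$ we have $N=\pm E$, and \eqref{laplacian} reads $\Delta f=f(1\mp2H)$. Since $2H>1$, this forces $N=E$ where $f$ is maximal, that is, where $y=y_0$, and $N=-E$ where $y=y_1$. So each of the connected sets $\{y<y_0\}$ and $\{y>y_1\}$, which miss $S$, is entered from $S$ in the direction $-N$. Hence
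\begin{equation}
\label{slab}
W\subset\{y_0\leq y\leq y_1\}.
\end{equation}

\medskip
\noindent\emph{A symmetry for each $a\in\rr$.}
Fix $a\in\rr$ and put $\rho=|z-a|$. By a \emph{ray} we mean a curve $\rho\mapsto(a+\rho e^{i\theta},t)$, with $\theta\in(0,\pi)$ and $t$ fixed. Along a ray, $y$ increases to infinity. Define $R\geq 0$ by
$$
R^2=\inf\big\{\rho(p)\rho(q):\ p\in W \text{ and } q\notin W \text{ lie on one ray},\ \rho(p)<\rho(q)\big\}.
$$
By \eqref{slab}, such pairs exist and $R\geq y_0$. Let $\sigma$ be the inversion that acts on each ray by $\rho\mapsto R^2/\rho$. It is an isometry of $\hs$, namely the reflection in the totally geodesic annulus $\{\rho=R\}$. We claim that $\sigma(S)=S$.

If $p\in W$ and $\rho(p)<R$, then by the definition of $R$ the points of the ray strictly between $p$ and $\sigma(p)$ belong to $W$. As $W$ is closed, so does $\sigma(p)$. Thus
\begin{equation}
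\label{inclusion}
\sigma(W)\cap\{\rho\geq R\}\subset W .
\end{equation}
Take a minimizing sequence $(p_n,q_n)$. All these points satisfy $\rho\geq y\geq y_0$, so they lie in a compact set of the form $\{y\geq y_0,\ \rho\leq C\}$. We may assume that $p_n\to p\in W$ and $q_n\to q\notin\operatorname{int}W$. Then $q=\sigma(p)$ and $\rho(q)\geq R$, so $q\in\partial W=S$ by \eqref{inclusion}. We check that $\sigma(S)$ passes through $q$ with the same inner normal as $S$.

If $\rho(q)>R$, this is clear, because $q\in\sigma(W)$ and $\sigma(W)\subset W$ near $q$. If $\rho(q)=R$, then $p=q$. Between $p_n$ and $q_n$, the ray leaves $W$ at a point of $S$ where $\langle N,\partial_\rho\rangle\leq0$. In the limit, $\langle N,\partial_\rho\rangle\leq0$ at $q$. Were the inequality strict, the ray through $q$ would lie in $W$ just before $q$ and outside $W$ just after $q$, contrary to \eqref{inclusion}. So $N(q)$ is tangent to the mirror $\{\rho=R\}$, and $\sigma$ fixes both $q$ and $N(q)$.

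By \eqref{inclusion}, the tangency principle applies to $\sigma(W)$ and $W$ at $q$. This proves the claim.

\medskip
\noindent\emph{The axis.}
The surface $S$ is the union of the compact set $S\cap\{\rho\leq R\}$ and its image under $\sigma$, so its projection to $\hh$ is compact. Let $o$ be the circumcenter of this projection. For every $a\in\rr$, the reflection just found fixes $o$, so its mirror lies over the semicircle with center $a$ that passes through $o$. As $a$ varies, these semicircles give all the geodesics through $o$ except one. Every rotation about $o$ is a product of reflections in two of them. Hence $S$ is invariant under all rotations about $\{o\}\times\mathbb S^1$.

Since the rotation group is connected, a component of the preimage of $S$ in $\hr$ is a complete embedded surface of revolution. It is therefore a rotational sphere or a vertical unduloid, and it projects onto $\Sigma$.
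\end{proof}

\begin{remark}
In the proof of item 2, the translation $\psi$ serves only to ensure that $y$ attains its extrema on $S$. The same argument shows that a properly embedded surface in $\hs$ with constant mean curvature $H>1/2$, on which $y$ has a maximum and a minimum, is compact and rotational.
\end{remark}

\end{document}
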